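# A one-page proof of almost sure convergence for Pólya urns driven by stable random walks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blanc-Renaudie, answering a question of Janson, proved that the rescaled colour distribution of a random walk Pólya urn with steps in the stable regime converges almost surely. We give a short, self-contained proof of the full theorem. A one-step variance identity shows that the *unscaled* colour distribution stays at bounded energy distance from its mean. Rescaling sends that distance to zero.

## 1. Introduction

Let $\Delta,\Delta_1,\Delta_2,\dots$ be i.i.d. in $\mathbb R^d$ with characteristic function $\varphi$, and put $S_n=\Delta_1+\dots+\Delta_n$. For $n\ge2$ let $U_n$ be uniform on $\{1,\dots,n-1\}$, with all the $U_n$ and $\Delta_n$ independent. The *single ball addition random walk Pólya urn* has colours $X_n$ and colour distribution $\nu_n$ given by
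$$X_1=\Delta_1,\qquad X_n=X_{U_n}+\Delta_n,\qquad \nu_n=\frac1n\sum_{k=1}^n\delta_{X_k}.$$

**Theorem 1** (Blanc-Renaudie [3]). *Suppose that $S_n/n^\alpha$ converges in distribution to a random vector $\Lambda$, for some $\alpha>0$. Then, almost surely,*
$$\frac1n\sum_{k=1}^n\delta_{X_k/(\log n)^\alpha}\longrightarrow\mathcal L(\Lambda)\quad\text{weakly.}$$

### Previous results

For random walk urns, convergence in probability is due to Bandyopadhyay and Thacker [1, 2] and to Mailler and Marckert [5]. Almost sure convergence to a Gaussian limit was proved in [5] under an exponential moment assumption. Janson [4] reduced this to a second moment, using martingales with values in a Sobolev space, and asked about the stable case (Problem 11.1).

The only previous proof of Theorem 1 that I know is the one in [3]. It observes the urn at the times $\lfloor e^{3n^{1/3}}\rfloor$ and resamples the draws between those times to gain independence. It then applies Bernstein's inequality in each cell of a fine grid, and treats distant cells with a separate tail estimate. Finally it chains the resulting couplings and interpolates to all times.

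### What is new

We replace all of those steps by the following proposition. Write $\bar\nu_n=\mathbb E\nu_n$, and let
$$Z_n(s)=\frac1n\sum_{k=1}^ne^{is\cdot X_k},\qquad z_n(s)=\mathbb EZ_n(s)$$
be the characteristic functions of $\nu_n$ and $\bar\nu_n$.

**Proposition 2.** *Let $p>0$ and $m(ds)=|s|^{-d-p}\,ds$ on $\mathbb R^d$. Suppose that*
$$\int|1-\varphi|\,dm<\infty. \tag{1}$$
*Then the sequence $V_n=\int|Z_n-z_n|^2\,dm$ is almost surely bounded.*

The proposition involves no scaling and no limit law. It therefore also handles other normalisations and gives an almost sure rate (Section 3). Beyond elementary facts about weak convergence, the proof of Theorem 1 uses only Doob's convergence theorem and Fourier inversion for smooth test functions. It needs no theory of stable laws.

Several ingredients are familiar. The recursion (2) below and the Bernoulli representation of $\bar\nu_n$ are standard for these urns [1, 2, 4, 5]. For $p<2$, $V_n$ is a constant multiple of the energy distance [7] between $\nu_n$ and $\bar\nu_n$. Choosing a distance that contracts under convolution and is homogeneous under scaling is Zolotarev's idea of an ideal metric [8], and contraction under convolution is also used in [3]. The supermartingale argument is the simplest case of that of Robbins and Siegmund [6].

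## 2. The proof

Put $\mathcal F_n=\sigma(X_1,\dots,X_n)$ and $H_n=\sum_{k=1}^n1/k$. Let $\mathcal F_0$ be trivial, $H_0=0$ and $Z_0=z_0=1$.

### Proof of Proposition 2

Fix $s$ and omit it from the notation. By the definition of the urn, for $n\ge1$,
$$Z_n=\Big(1-\frac1n\Big)Z_{n-1}+\frac1n e^{is\cdot X_n},\qquad \mathbb E[e^{is\cdot X_n}\mid\mathcal F_{n-1}]=\varphi Z_{n-1}.$$
Set $q_n=1-\frac1n+\frac{\varphi}{n}$, so that $|q_n|\le1$. Then
$$\mathbb E[Z_n\mid\mathcal F_{n-1}]=q_nZ_{n-1},\qquad z_n=q_1\cdots q_n. \tag{2}$$
Since $|e^{is\cdot X_n}|=1$, the conditional variance of $Z_n$ given $\mathcal F_{n-1}$ is $v_n=(1-|\varphi Z_{n-1}|^2)/n^2$. Hence
$$\mathbb E\big[|Z_n-z_n|^2\mid\mathcal F_{n-1}\big]=|q_n|^2|Z_{n-1}-z_{n-1}|^2+v_n\le|Z_{n-1}-z_{n-1}|^2+v_n. \tag{3}$$

In the closed unit disc, $1-|u|^2\le2|1-u|$ and $|1-uw|\le|1-u|+|1-w|$. Also $|1-q_k|=|1-\varphi|/k$. Starting with Jensen's inequality, we get
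$$n^2\,\mathbb Ev_n\le1-|\varphi z_{n-1}|^2\le2|1-\varphi q_1\cdots q_{n-1}|\le2(1+H_{n-1})|1-\varphi|.$$
By (1) and $\sum_n(1+H_{n-1})/n^2<\infty$, the nondecreasing process $A_n=\sum_{k\le n}\int v_k\,dm$ therefore satisfies $\mathbb EA_\infty<\infty$.

Now integrate (3) against $m$, using Tonelli's theorem. Since $V_0=0$, this shows that $\mathbb EV_n\le\mathbb EA_\infty$ and that $V_n-A_n$ is a supermartingale. It is bounded in $L^1$ by $2\,\mathbb EA_\infty$, so it converges almost surely to a finite limit. So does $A_n$, and hence so does $V_n$. ∎

### Proof of Theorem 1

**Step 1: condition (1) holds for $0<p<1/\alpha$.** The sequence $S_k/k^\alpha$ is tight, so its characteristic functions are equicontinuous at $0$. Thus there is $r>0$ such that $|1-\varphi(s)^k|\le\frac12$ whenever $k^\alpha|s|\le r$.

Given $0<|s|\le r$, let $n=\lfloor(r/|s|)^{1/\alpha}\rfloor\ge1$. Then $\operatorname{Re}\varphi(s)^k\ge\frac12$ for $0\le k\le n$, and so
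$$\frac12\ge|1-\varphi(s)^n|=|1-\varphi(s)|\,\Big|\sum_{k=0}^{n-1}\varphi(s)^k\Big|\ge\frac n2\,|1-\varphi(s)|.$$
Hence $|1-\varphi(s)|\le1/n\le2(|s|/r)^{1/\alpha}$. Together with $|1-\varphi|\le2$ for $|s|>r$, this gives (1). Fix such a $p$.

**Step 2: the rescaled mean converges.** Let $N_n$ be a sum of independent Bernoulli variables with parameters $1,\frac12,\dots,\frac1n$, independent of $(S_k)$. By (2), $z_n=\mathbb E\varphi^{N_n}$, so $\bar\nu_n$ is the law of $S_{N_n}$.

Since $\mathbb EN_n=H_n$ and $\operatorname{Var}N_n\le H_n$, we have $N_n/\log n\to1$ in probability. In particular $N_n\to\infty$ in probability, so by independence $S_{N_n}/N_n^\alpha\to\Lambda$ in distribution. By Slutsky's lemma, $S_{N_n}/(\log n)^\alpha\to\Lambda$ in distribution.

**Step 3: rescaling removes the fluctuations.** Write any $f\in C_c^\infty(\mathbb R^d)$ as $f(x)=\int g(t)e^{it\cdot x}\,dt$ with $g$ a Schwartz function. For $a>0$, the Cauchy–Schwarz inequality and the substitution $t=as$ give
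$$\Big|\int f(x/a)\,(\nu_n-\bar\nu_n)(dx)\Big|^2=\Big|\int g(t)\,(Z_n-z_n)(t/a)\,dt\Big|^2\le C_f\,a^{-p}\,V_n, \tag{4}$$
where $C_f=\int|g(t)|^2|t|^{d+p}\,dt<\infty$.

Take $a=(\log n)^\alpha$. By Proposition 2, the event $\{\sup_nV_n<\infty\}$ has probability one. On it, (4) and Step 2 give
$$\int f\big(x/(\log n)^\alpha\big)\,\nu_n(dx)\longrightarrow\mathbb Ef(\Lambda)$$
for all $f\in C_c^\infty(\mathbb R^d)$ simultaneously. All the measures, including the limit, are probability measures, so this is weak convergence. ∎

## 3. Further consequences

This section is not needed for Theorem 1.

**A rate.** Under the hypothesis of Theorem 1, apply (4) along a sequence $p\uparrow1/\alpha$. Almost surely, for all $f\in C_c^\infty(\mathbb R^d)$ and all $\varepsilon>0$,
$$\int f\big(x/(\log n)^\alpha\big)\,(\nu_n-\bar\nu_n)(dx)=O\big((\log n)^{-1/2+\varepsilon}\big).$$

**Other normalisations.** Any positive moment is enough to turn a scaling limit for the mean into an almost sure one.

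**Corollary 3.** *Suppose that (1) holds for some $p>0$, as it does if $\mathbb E|\Delta|^\beta<\infty$ for some $\beta>0$. Let $a_n\to\infty$ and $b_n\in\mathbb R^d$ be deterministic, and suppose that the law of $(S_{N_n}-b_n)/a_n$ converges weakly to a probability measure $\lambda$. Then, almost surely,*
$$\frac1n\sum_{k=1}^n\delta_{(X_k-b_n)/a_n}\longrightarrow\lambda\quad\text{weakly.}$$

*Proof.* In the moment condition we may assume $\beta\le1$. Then $|1-\varphi(s)|\le2|s|^\beta\,\mathbb E|\Delta|^\beta$, which gives (1) for $0<p<\beta$.

Translating $f$ does not change $|g|$, so it does not change $C_f$. Hence the bound (4) also holds for $f((x-b_n)/a_n)$, with $a=a_n$, and we conclude as in Step 3. ∎

Here are two examples.

* Suppose that $S_n/c(n)\to\Lambda$ in distribution, where $c$ is regularly varying of index $\alpha>0$. Then $S_n/n^{\alpha+1}$ is tight, so Step 1 gives (1) for $p<1/(\alpha+1)$. Also $c(N_n)/c(\log n)\to1$ in probability, so Step 2 applies. Thus Theorem 1 holds with $c(\log n)$ in place of $(\log n)^\alpha$.

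* Suppose that $\mathbb E|\Delta|^2<\infty$. By (2), $z_n=\exp\big(H_n(\varphi-1)+O(|\varphi-1|^2)\big)$ near $s=0$, uniformly in $n$. Expanding $\varphi$ to second order shows that Corollary 3 applies with $a_n=\sqrt{\log n}$, $b_n=(\log n)\,\mathbb E\Delta$ and $\lambda=N(0,\mathbb E[\Delta\Delta^{\mathsf T}])$. This recovers Janson's theorem [4] for the urn considered here.

## References

1. A. Bandyopadhyay and D. Thacker, *Pólya urn schemes with infinitely many colors*, Bernoulli 23 (2017), 3243–3267.
2. A. Bandyopadhyay and D. Thacker, *A new approach to Pólya urn schemes and its infinite color generalization*, arXiv:1606.05317.
3. A. Blanc-Renaudie, *A.S. convergence for infinite colour Pólya urns associated with stable random walks*, arXiv:2304.04542.
4. S. Janson, *A.s. convergence for infinite colour Pólya urns associated with random walks*, Ark. Mat. 59 (2021), 87–123.
5. C. Mailler and J.-F. Marckert, *Measure-valued Pólya urn processes*, Electron. J. Probab. 22 (2017), no. 26, 1–33.
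6. H. Robbins and D. Siegmund, *A convergence theorem for non negative almost supermartingales and some applications*, in Optimizing Methods in Statistics, Academic Press, 1971, 233–257.
7. G. J. Székely and M. L. Rizzo, *Energy statistics: a class of statistics based on distances*, J. Statist. Plann. Inference 143 (2013), 1249–1272.
8. V. M. Zolotarev, *Modern Theory of Summation of Random Variables*, VSP, 1997.
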